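\documentclass[12pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\Dtri}{\Delta_{\mathrm{tri}}}

\begin{document}

\title[The Mattila-Sj\"olin theorem for triangles]{A short proof of the Mattila-Sj\"olin theorem for triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palsson and Romero Acosta proved that the congruence classes of triangles determined by a compact set $E\subset\R^d$, $d\geq 4$, fill an open set whenever $\dim_H(E)>\frac23 d+1$. We give a short proof in which each side of the triangle is mollified separately. It uses only Frostman's lemma, the Fourier formula for the energy of a measure, the decay of the Fourier transform of the sphere, and the Cauchy-Schwarz inequality. The same proof lowers the threshold to $\frac{d+3}{2}$.
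\end{abstract}

\maketitle

\section{Introduction}

Falconer \cite{Falconer} showed that a compact set $E\subset\R^d$, $d\geq2$, with $\dim_H(E)>\frac{d+1}{2}$ determines a set of distances of positive Lebesgue measure, and conjectured that $\dim_H(E)>\frac d2$ is enough. The threshold has since been lowered many times, see for instance \cite{Wolff,DuZhang,GIOW}, and a recent preprint \cite{OpenAI} announces a proof of the conjecture. None of these advances is needed here.

The same question can be asked for triangles, which are described up to congruence by the set of side lengths
\[
\Delta_2(E)=\left\{(|x-z|,|y-z|,|x-y|): x,y,z\in E\right\}\subset\R^3 .
\]
This set has positive measure if $d=2$ and $\dim_H(E)>\frac74$, by work of Greenleaf and Iosevich \cite{GI}. In higher dimensions Erdo\u{g}an, Hart and Iosevich \cite{EHI} obtained the threshold $\frac{d+3}{2}$, which Iosevich, Pham, Pham and Shen \cite{IPPS} improved to $\frac{d+2}{2}$.

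Mattila and Sj\"olin \cite{MS} proved that under Falconer's hypothesis the distance set even contains an interval; see also \cite{IMT}. The corresponding theorem for triangles is due to Palsson and Romero Acosta \cite{PRA1}. They recorded a triangle by two sides and the angle $\alpha(x,z,y)\in[0,\pi]$ between them at $z$, and showed that
\[
\Dtri(E)=\left\{(|x-z|,|y-z|,\alpha(x,z,y)): x,y,z\in E,\ x\neq z,\ y\neq z\right\}
\]
has nonempty interior if $d\geq4$ and $\dim_H(E)>\frac23d+1$. Greenleaf, Iosevich and Taylor \cite{GIT} later gave a second proof, by microlocal analysis. We prove the following.

\begin{thm}\label{thm:main}
Let $d\geq4$ and let $E\subset\R^d$ be compact with $\dim_H(E)>\frac{d+3}{2}$. Then $\Delta_2(E)$ and $\Dtri(E)$ have nonempty interior.
\end{thm}

Since $\frac23d+1=\frac{d+3}{2}+\frac{d-3}{6}$, this contains the theorem of \cite{PRA1} and improves it in every dimension $d\geq4$. We do not claim that $\frac{d+3}{2}$ is sharp. The hypothesis cannot hold when $d=3$, a case treated by other means in \cite{PRA2}.

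By Frostman's lemma \cite[Theorem 2.7]{Mattila}, a set $E$ as in the theorem supports a Borel probability measure $\mu$ such that, for some $s_0\in\left(\frac{d+3}{2},d\right]$,
\begin{equation}\label{eq:frostman}
\mu(B(x,\rho))\leq c_\mu\,\rho^{s_0}\qquad\text{for all } x\in\R^d,\ \rho>0 .
\end{equation}
Let $\delta(\mu)$ be the distribution of the side lengths of a $\mu$-random triangle, that is,
\[
\int h\df\delta(\mu)=\iiint h(|x-z|,|y-z|,|x-y|)\df\mu(x)\df\mu(y)\df\mu(z).
\]
We will show that $\delta(\mu)$ has a continuous density on $(0,\infty)^3$. As a result, the two corollaries drawn in \cite{PRA1} also hold under the weaker hypothesis.

\begin{cor}\label{cor:main}
Let $E$ be as in Theorem \ref{thm:main} and let $\mu$ be as in \eqref{eq:frostman}.
\begin{itemize}
\item[(i)] The angles determined by triples of distinct points of $E$ fill an interval.
\item[(ii)] Given $t,r>0$ and $0<\alpha<\pi$, the set of triples with
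\[
|x-z|\in[t,t+\ve],\quad |y-z|\in[r,r+\ve],\quad \alpha(x,z,y)\in[\alpha,\alpha+\ve]
\]
has $\mu\times\mu\times\mu$ measure at most $C(\mu,t,r,\alpha)\,\ve^3$ for every $\ve>0$.
\end{itemize}
\end{cor}

\subsection{Contributions of this work}
Both earlier proofs treat the three conditions defining a triangle as a single surface of codimension three. In \cite{PRA1}, which builds on \cite{IL}, this leads to a stationary phase computation with a degenerating Hessian, a case analysis in frequency space, and a stopping time argument that keeps the triangles nondegenerate. The proof in \cite{GIT} is much shorter, but it rests on the $L^2$-Sobolev theory of Fourier integral operators, a pseudodifferential partition of unity, and a nondegeneracy check for the resulting canonical relations. Here the sides are treated one at a time, so the only surface that appears is the sphere, and degenerate triangles need not be removed.

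The ingredients have clear precedents. The closest is the finite field argument of Iosevich and Parshall \cite[Section 4]{IP}, who count triangles in subsets of $\mathbb F_q^d$ of size at least $Cq^{(d+3)/2}$ by freezing one vertex and applying a two-point estimate to the opposite side. Section \ref{sec:prop} is a Euclidean version of that idea. Bounds on $L^2(\mu)$ for spherical convolutions, such as those we derive from Lemma \ref{lem:bilinear}, were used for chains by Bennett, Iosevich and Taylor \cite{BIT}; see also \cite{GIP} for cycles of even length. Comparing the scales $\ve$ and $2\ve$ is the method of \cite{IM,PRA2}, where the mollifier is placed on the vertices. What we add is the observation that, with the mollifier on the sides, these ideas combine to give a continuous density. To our knowledge the threshold in Theorem \ref{thm:main} is new; the recent paper \cite{BFIOP} still quotes $\frac23d+1$.

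\subsection{Overview of result}
We thicken each of the three distance conditions by $\ve$, which produces a continuous function $F_\ve$ of the side lengths. The proof has two steps.
\begin{itemize}
\item \textbf{Step 1:} $F_\ve$ converges locally uniformly as $\ve=2^{-j}\to0$. Changing the scale on one side gains a factor $\ve^{s-\frac{d+1}{2}}$, where $s$ is slightly below $s_0$, while each of the other two sides costs $\ve^{-1/2}$.
\item \textbf{Step 2:} The limit is the density of $\delta(\mu)$. The open set on which it is positive lies in $\Delta_2(E)$.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}

Let $\mu$ satisfy \eqref{eq:frostman}. Fix $s$ with $\frac{d+3}{2}<s<\min\left\{s_0,\frac{d+5}{2}\right\}$ and put
\[
\gamma=s-\frac{d+1}{2}\in(1,2).
\]
Summing \eqref{eq:frostman} over dyadic shells centered at $x$ gives
\begin{equation}\label{eq:potential}
\sup_{x\in\R^d}\int|x-y|^{-s}\df\mu(y)<\infty .
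\end{equation}

Let $\sigma_t$ be the unnormalized surface measure on the sphere $\{|x|=t\}$, and write $\h{\nu}(\xi)=\int e^{-2\pi i x\cdot\xi}\df\nu(x)$. Apart from Frostman's lemma we quote two textbook facts. The first is the decay estimate \cite[Section 3.3]{Mattila}
\begin{equation}\label{eq:decay}
|\h{\sigma_t}(\xi)|\lesssim(1+|\xi|)^{-\frac{d-1}{2}},
\end{equation}
which by scaling is uniform for $t$ in compact subsets of $(0,\infty)$. The second is the energy formula \cite[Theorem 3.10]{Mattila}: since $0<s<d$, every finite positive measure $\nu$ with compact support satisfies
\begin{equation}\label{eq:energy}
\int|\h{\nu}(\xi)|^2|\xi|^{s-d}\df\xi=c_{d,s}\iint|x-y|^{-s}\df\nu(x)\df\nu(y).
\end{equation}

Fix an even function $\phi\in C_0^\infty(B(0,1))$ with $\phi\geq0$ and $\int\phi=1$. Set $\phi_\ve=\ve^{-d}\phi(\cdot/\ve)$ and
\[
K_t^\ve=\sigma_t\ast\phi_\ve .
\]
The function $K^\ve_t(x)$ is nonnegative, even and smooth in $x$, compactly supported in $x$, and jointly continuous in $(t,x)$. Hence
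\[
F_\ve(a,b,c)=\iiint K_a^\ve(x-z)\,K_b^\ve(y-z)\,K_c^\ve(x-y)\df\mu(x)\df\mu(y)\df\mu(z)
\]
is continuous and nonnegative on $(0,\infty)^3$.

\subsection{Proof of Step 1}
The following estimate is proved in Section \ref{sec:prop}.

\begin{prop}\label{prop:main}
For every compact interval $I\subset(0,\infty)$ there is a constant $C$ such that
\[
\sup_{I^3}|F_\ve-F_{2\ve}|\leq C\ve^{\gamma-1}\qquad\text{for all } 0<\ve\leq1 .
\]
\end{prop}

Since $\gamma>1$, these bounds are summable over $\ve=2^{-j}$. Thus $F_{2^{-j}}$ converges locally uniformly on $(0,\infty)^3$ to a continuous function $F\geq0$.

\subsection{Proof of Step 2}
Let $h$ be continuous with compact support in $(0,\infty)^3$, and define $H(u,v,w)=h(|u|,|v|,|w|)$ on $\R^{3d}$. In polar coordinates $\df\sigma_t(u)\df t=\df u$, so
\[
\int hF_\ve=\iiint \big(H\ast(\phi_\ve\otimes\phi_\ve\otimes\phi_\ve)\big)(x-z,y-z,x-y)\df\mu(x)\df\mu(y)\df\mu(z).
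\]
The mollifications of $H$ converge uniformly to $H$. Letting $\ve=2^{-j}\to0$ gives $\int hF=\int h\df\delta(\mu)$, so $F$ is the density of $\delta(\mu)$ on $(0,\infty)^3$.

As $\mu$ has no atoms, $\delta(\mu)$ gives mass one to $(0,\infty)^3$. The open set $U=\{F>0\}$ is therefore nonempty. It lies in the support of $\delta(\mu)$, and hence in the compact set $\Delta_2(E)$.

It remains to pass from sides to angles. Let
\[
\ell(t,r,\alpha)=(t^2+r^2-2tr\cos\alpha)^{1/2}.
\]
The points of $U$ satisfy the triangle inequalities, and do so strictly because $U$ is open. Hence the open set
\[
\left\{(t,r,\alpha)\in(0,\infty)^2\times(0,\pi): (t,r,\ell(t,r,\alpha))\in U\right\}
\]
is nonempty. By the law of cosines it is contained in $\Dtri(E)$. \qed

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

All radii in this section belong to $I$, and implicit constants depend only on $d$, $s$, $\mu$, $\phi$ and $I$. We use one lemma, proved in Section \ref{sec:lemma}.

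\begin{lem}\label{lem:bilinear}
Suppose that $K\in C_0^\infty(\R^d)$ satisfies $|\h{K}(\xi)|\leq A|\xi|^{s-d}$ for $\xi\neq0$. Then, for all continuous $f,g\geq0$,
\[
\left|\iint K(x-y)f(x)g(y)\df\mu(x)\df\mu(y)\right|\lesssim A\,\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)} .
\]
\end{lem}

Let $D_t=K_t^\ve-K_t^{2\ve}$. Since $\phi$ is even and $\gamma<2$, we have $|\h{\phi}(\eta)-1|\lesssim\min\{1,|\eta|^2\}\leq|\eta|^\gamma$. Together with \eqref{eq:decay} and the identity $\gamma-\frac{d-1}{2}=s-d$, this gives
\begin{equation}\label{eq:gain}
|\h{D_t}(\xi)|=|\h{\sigma_t}(\xi)|\,|\h{\phi}(\ve\xi)-\h{\phi}(2\ve\xi)|\lesssim\ve^\gamma|\xi|^{s-d}.
\end{equation}

Next let $K$ be either $K_t^\ve$ or $K_t^{2\ve}$. Since $-\frac{d-1}{2}<s-d<0$, the estimate \eqref{eq:decay} gives $|\h{K}(\xi)|\lesssim|\xi|^{s-d}$. Lemma \ref{lem:bilinear} with $f=g=1$ then shows that $\iint K(x-z)\df\mu(x)\df\mu(z)\lesssim1$. Also $0\leq K\lesssim\ve^{-1}$, because $\sigma_t(B(x,\rho))\lesssim\rho^{d-1}$. Therefore
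\begin{equation}\label{eq:loss}
\iint K(x-z)^2\df\mu(x)\df\mu(z)\lesssim\ve^{-1}.
\end{equation}

Now change the scale on one side at a time. Suppressing the arguments $x-z$, $y-z$ and $x-y$,
\[
K_a^\ve K_b^\ve K_c^\ve-K_a^{2\ve}K_b^{2\ve}K_c^{2\ve}
=D_aK_b^\ve K_c^\ve+K_a^{2\ve}D_bK_c^\ve+K_a^{2\ve}K_b^{2\ve}D_c .
\]
All the kernels are even. After renaming the vertices, $F_\ve-F_{2\ve}$ is thus a sum of three terms of the form
\[
J=\int\left(\iint D_t(x-y)\,K(x-z)\,K'(y-z)\df\mu(x)\df\mu(y)\right)\df\mu(z),
\]
where $K,K'\geq0$ both satisfy \eqref{eq:loss}. For fixed $z$, apply Lemma \ref{lem:bilinear} and \eqref{eq:gain} with $f=K(\cdot-z)$ and $g=K'(\cdot-z)$. The Cauchy-Schwarz inequality in $z$ and \eqref{eq:loss} then give
\[
|J|\lesssim\ve^\gamma\int\|K(\cdot-z)\|_{L^2(\mu)}\|K'(\cdot-z)\|_{L^2(\mu)}\df\mu(z)\lesssim\ve^\gamma\,\ve^{-1/2}\,\ve^{-1/2}.
\]
This proves the proposition. \qed

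\section{Proof of Lemma \ref{lem:bilinear}}\label{sec:lemma}

By Fourier inversion the double integral equals $\int\h{K}(\xi)\,\overline{\h{f\mu}(\xi)}\,\h{g\mu}(\xi)\df\xi$, which is bounded in absolute value by
\[
A\left(\int|\h{f\mu}(\xi)|^2|\xi|^{s-d}\df\xi\right)^{1/2}\left(\int|\h{g\mu}(\xi)|^2|\xi|^{s-d}\df\xi\right)^{1/2}.
\]
By \eqref{eq:energy}, the inequality $2f(x)f(y)\leq f(x)^2+f(y)^2$, and \eqref{eq:potential},
\begin{align*}
\int|\h{f\mu}(\xi)|^2|\xi|^{s-d}\df\xi
&=c_{d,s}\iint\frac{f(x)f(y)}{|x-y|^s}\df\mu(x)\df\mu(y)\\
&\leq c_{d,s}\int f(x)^2\int\frac{\df\mu(y)}{|x-y|^{s}}\df\mu(x)\lesssim\|f\|_{L^2(\mu)}^2 .
\end{align*}
The same bound holds for $g$. \qed

\section{Proof of Corollary \ref{cor:main}}

For (i), project the open subset of $\Dtri(E)$ found in Step 2 onto its last coordinate.

For (ii), note that $\ell=\ell(t,r,\alpha)>0$ is the distance from $(t,0)$ to $(r\cos\alpha,r\sin\alpha)$ in the plane. The side lengths of any triple being counted therefore lie in the box
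\[
[t,t+\ve]\times[r,r+\ve]\times[\ell-(2+r)\ve,\ \ell+(2+r)\ve].
\]
For $\ve\leq\ve_0=\ell/(4+2r)$ these boxes stay in one compact subset of $(0,\infty)^3$, on which the density $F$ is bounded, and the estimate follows. For $\ve>\ve_0$ the measure is at most $1\leq\ve_0^{-3}\ve^3$. \qed

\end{document}
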